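\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\univ}{\mathrm{univ}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Bulk entanglement across deformed hemispheres in any dimension}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}
We compute the vacuum entanglement and R\'enyi entropies of a free scalar field in $\mathrm{AdS}_D$ across the Ryu--Takayanagi surface of a deformed ball, to second order in the deformation. For every dimension, mass and R\'enyi index, the universal shape dependence equals that of the area times a coefficient which we obtain in closed form. The result covers odd dimensions and the finite, nonlocal part of the entropy. Such a proportionality had been found for the logarithmic divergence in $D=4$ and was reported to fail in $D=6$. We show that it holds there too, with ratio $5/(56\pi^2)$ for a massless field. The coefficient turns out to be determined by the R\'enyi entropies of the undeformed hemisphere. Combined with backreaction, it gives the one-loop shift of the central charge $C_T$, which agrees with known results for conformal powers of the Laplacian.

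\thispagestyle{empty}
\pagebreak
\tableofcontents

\section{Introduction}

In a holographic theory, the entanglement entropy of a boundary region is given at leading order by $A/4G_N$, where $A$ is the area of the Ryu--Takayanagi (RT) surface $\Sigma$ \cite{RT}. The first quantum correction contains the entanglement entropy of the bulk fields across $\Sigma$ \cite{FLM}. This term is a nonlocal functional of the surface and is much harder to evaluate than the area. For a free scalar it is known when $\Sigma$ is a half-plane or a hemisphere \cite{MST,Sugishita}. It has also been studied in excited states of $\mathrm{AdS}_3$ \cite{BIL,CDDM}, and the entropy across compact spheres in AdS was considered recently in \cite{BKPST}.

The shape dependence of the leading term is well understood near a ball. If the boundary sphere is deformed by an amount $\hat\epsilon$, the universal part of the area changes at order $\hat\epsilon^2$ by a known quadratic form \cite{AM,Mezei}. In any conformal field theory the same form appears, because it is fixed by symmetry. Its coefficient is proportional to $C_T$ for the entanglement entropy \cite{FLP}, and to the norm of the displacement operator for R\'enyi entropies \cite{BMMS}.

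The corresponding question for bulk entanglement was raised by Fan \cite{Fan}, who studied the coefficient of the bulk logarithmic divergence using local heat kernel coefficients. For a massless scalar in $D=4$, its variation was found to be $-3/(40\pi)$ times that of the area, a relation called a local/nonlocal duality. It was concluded in \cite{Fan} that the duality fails in $D=6$, and odd dimensions were left open. Renormalized integrals of local invariants over minimal submanifolds, which are the objects entering such a logarithmic coefficient, have since been studied systematically \cite{CGKTW,CKLTY}, extending the Gauss--Bonnet formula of \cite{AlMa}. These local methods do not reach the finite part of the bulk entropy.

Here we compute the second variation of the full one-loop entropy. We set $\ell_{AdS}=1$ and $D=d+2$, and parametrize the mass by
\begin{equation}
m^2=\nu^2-\tfrac14(d+1)^2\,,\qquad \nu>0\,.
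\end{equation}
Let $\delta$ be the cutoff at the AdS boundary. By the universal part of a quantity we mean its $\delta$-independent term for even $D$ and its $\log\delta$ term for odd $D$. Let $A^{(0)}$ and $A^{(2)}$ be the terms of order $\hat\epsilon^0$ and $\hat\epsilon^2$ in the area. Our main result is that the bulk R\'enyi entropy of a real scalar obeys
\begin{equation}\label{main}
S_{n,\univ}=\alpha_n\,A^{(0)}_\univ+\kappa_n\,A^{(2)}_\univ+O(\hat\epsilon^3)\,,
\end{equation}
where $\alpha_n$ is the entropy per unit area of the hemisphere and
\begin{equation}\label{kappan}
\boxed{\;\kappa_n=\frac{c_d}{2(n-1)}\int_0^\infty\frac{dt\;e^{-\nu t}}{(2\sinh\frac t2)^{d+3}}\left[\frac{\sinh^2\frac t2}{n\sinh^2\frac{t}{2n}}-n\right]\;}
\end{equation}
with
\begin{equation}
c_d=\frac{2\,\pi^{(1-d)/2}}{\Gamma(\frac{1-d}{2})}=\frac{\Gamma(-\frac d2)}{(4\pi)^{d/2}\,\Gamma(-d)}\,.
\end{equation}
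Bulk ultraviolet divergences are regulated here by continuation in $d$. The version with a proper time cutoff follows from (\ref{theta}) below. For the entanglement entropy the integral gives
\begin{equation}\label{kappa1}
\kappa_1=\mathcal N_D\,(\nu\partial_\nu-D)f(\nu)\,,\qquad
f(\nu)=\frac{\Gamma(\nu+\frac{D+1}{2})}{\Gamma(\nu-\frac{D-1}{2})}\,,\qquad
\mathcal N_D=\frac{\Gamma(1-\frac D2)}{(4\pi)^{d/2}D(D^2-1)}\,.
\end{equation}
This is finite for odd $D$. For even $D$ it has a pole, whose residue gives the logarithmic coefficient studied in \cite{Fan}. Thus the duality holds in all dimensions, and for the whole entropy.

We work on a fixed AdS background and use the replica method with its usual continuation in $n$. In section 2 we derive an exact trace formula for the second variation of the replica partition function. In section 3 we evaluate it on deformed RT surfaces and obtain (\ref{main})--(\ref{kappa1}). Section 4 treats particular dimensions, resolves the disagreement with \cite{Fan} in $D=6$ and gives independent checks. Section 5 contains our conclusions. Two calculations are placed in the appendices.

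\section{Heat trace and its second variation}

\subsection{Replicas and monodromy}

We write Euclidean AdS as
\begin{equation}
ds^2=\frac{dz\,d\bar z+d\xi^2+d\vec x^{\,2}}{\xi^2}\,,\qquad z=\rho e^{i\tau}\,,\qquad y=(\xi,\vec x)\in\mathbb R_+\times\mathbb R^{d-1}\,.
\end{equation}
The surface $\Sigma_0=\{z=0\}$ is a copy of $\mathbf H_d$, and an inversion maps it to a hemisphere. A nearby surface is a graph $z=\eta(y)$, and
\begin{equation}\label{area}
A^{(2)}=\frac12\int d^dy\;\xi^{-d}\,\partial_i\bar\eta\,\partial_i\eta\,.
\end{equation}
RT surfaces satisfy $\partial_i(\xi^{-d}\partial_i\eta)=0$ up to cubic terms. Equivalently,
\begin{equation}\label{jacobi}
\big(\nabla^2_{\mathbf H_d}-d\big)(\eta/\xi)=0\,.
\end{equation}

A free field on the $n$-fold cover branched along $\Sigma$ decomposes into fields with monodromy $e^{2\pi ia}$ around $\Sigma$, where $a=k/n$ \cite{CH}. We require finite action near $\Sigma$, as is appropriate for minimal coupling. Let $\mathcal O_a=-\Box-\frac14(d+1)^2$ act on such fields. Then
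\begin{equation}\label{replica}
S_n=\frac{1}{2(1-n)}\sum_{k=1}^{n-1}W_{k/n}\,,\qquad
W_a=\int_{\epsilon^2}^\infty\frac{ds}{s}\,e^{-\nu^2s}\,\Theta_a(s)\,,
\end{equation}
where
\begin{equation}\label{Theta}
\Theta_a(s)=\Tr\Big[\chi(\xi/\delta)\big(e^{-s\mathcal O_a}-e^{-s\mathcal O_0}\big)\Big]\,.
\end{equation}
The bulk ultraviolet cutoff is $\epsilon$. The smooth function $\chi$ equals $0$ for small argument and $1$ for large argument, and implements the boundary cutoff. We extract the universal part of $\Theta_a(s)$ at fixed $s$ and then integrate over $s$. No small $s$ expansion will be made.

By rotational symmetry in $\tau$, there is no term linear in $\eta$, and only the $\bar\eta\eta$ term survives at second order.

\subsection{Variation of the Green function}

In this subsection and the next, $\eta$ is an arbitrary smooth function of compact support and $\chi=1$. The rescaling $\Phi=\xi^{d/2}\varphi$ turns $-\Box+m^2$ into the flat operator
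\begin{equation}
-4\partial\bar\partial+L\,,\qquad L=-\partial_\xi^2-\partial_{\vec x}^2+\frac{\nu^2-\frac14}{\xi^2}\,,
\end{equation}
where $\partial=\partial_z$. We denote its inverse by $\mathcal G$. The operator $L$ is positive and acts only on $y$, so for $\eta=0$
\begin{equation}\label{G0}
\mathcal G=\frac1{2\pi}\sum_{l\in a+\mathbb Z}e^{il(\tau-\tau')}\,I_{|l|}(\sqrt L\rho_<)\,K_{|l|}(\sqrt L\rho_>)\,.
\end{equation}
Put $b=1-a$. The two slowest modes at $z=0$ are $z^a$ and $\bar z^{\,b}$. For conformal monodromy defects, the displacement operator is known to be bilinear in these modes \cite{GHJK,BCPRS}. We need the complete second variation, including contact terms, so we derive it directly.

Define the operator-valued functions
\begin{equation}\label{ka}
k_a(\rho)=\frac{2}{\Gamma(a)}\Big(\frac{\sqrt L}{2}\Big)^{a}K_a(\sqrt L\rho)=\rho^{-a}+\Lambda_a\,\rho^a+O(\rho^{2-a})\,,\qquad
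\Lambda_a=\frac{\Gamma(-a)}{\Gamma(a)}\Big(\frac L4\Big)^a\,,
\end{equation}
and
\begin{equation}\label{UV}
U=e^{ia\tau}k_a=\bar z^{-a}+\Lambda_a z^a+\cdots\,,\qquad
V=e^{-ib\tau}k_b=z^{-b}+\Lambda_b\bar z^{\,b}+\cdots\,.
\end{equation}
Applied to a function of $y$, $U$ and $V$ produce the decaying homogeneous solutions with a prescribed singularity at $z=0$. These solutions are unique, since a decaying homogeneous solution which is bounded at $z=0$ vanishes.

Let $\varphi=\mathcal GJ$, with the source $J$ supported away from $\Sigma$. Write $\varphi(z,y)=\Psi(w,y)$ with $w=z-\eta(y)$. This places the surface at $w=0$ and replaces $\partial_i$ by $\partial_i-\partial_i\eta\,\partial_w-\partial_i\bar\eta\,\partial_{\bar w}$ in the action. The space of finite action fields $\Psi$ is therefore independent of $\eta$, and $\Psi$ has a regular perturbation expansion. We denote the terms of order $\eta^j\bar\eta^k$ by $\Psi_{jk}$ and $\varphi_{jk}$.

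Solving recursively near $w=0$ shows that each $\Psi_{jk}$ is a series in the bounded monomials
\begin{equation}
w^{a+p}\,\bar w^{\,q}\,,\qquad \bar w^{\,b+p}\,w^q\,,\qquad q\geq0\,,\quad p+q\geq0\,.
\end{equation}
No logarithms arise, because the recursion never integrates $w^{-1}$ or $\bar w^{-1}$. In $\Psi_{00}$ one has $p\geq q$. At first order the source contains one $w$-derivative, while inverting $\partial\bar\partial$ raises the degree by two. Hence the only monomials with $p+q=0$ in $\Psi_{00}$, $\Psi_{10}$ and $\Psi_{01}$ are $w^a$ and $\bar w^{\,b}$. Call their coefficients $C_{jk}(y)$ and $\tilde C_{jk}(y)$. From (\ref{G0}),
\begin{equation}\label{C00}
C_{00}=\frac{U^\dagger J}{4\pi a}\,,\qquad \tilde C_{00}=\frac{V^\dagger J}{4\pi b}\,,
\end{equation}
where the adjoint includes the integral over the $z$-plane.

Now expand at fixed $z$:
\begin{align}
\varphi_{10}&=\Psi_{10}-\eta\,\partial\Psi_{00}\,,\qquad \varphi_{01}=\Psi_{01}-\bar\eta\,\bar\partial\Psi_{00}\,,\nonumber\\
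\varphi_{11}&=\Psi_{11}-\eta\,\partial\Psi_{01}-\bar\eta\,\bar\partial\Psi_{10}+|\eta|^2\,\partial\bar\partial\Psi_{00}\,.
\end{align}
These functions solve the undeformed homogeneous equation for $z\neq0$, so they are fixed by their unbounded terms. The last term in $\varphi_{11}$ is bounded, since $4\partial\bar\partial\Psi_{00}=L\Psi_{00}$ near the surface. The only unbounded terms come from $\partial z^a=az^{-b}$ and $\bar\partial\bar z^{\,b}=b\bar z^{-a}$. Therefore
\begin{equation}\label{phis}
\varphi_{10}=-aV\eta\,C_{00}\,,\qquad\varphi_{01}=-bU\bar\eta\,\tilde C_{00}\,,\qquad
\varphi_{11}=-aV\eta\,C_{01}-bU\bar\eta\,\tilde C_{10}\,.
\end{equation}
Since $p\geq q$ in $\Psi_{00}$, there is no $z^a$ term in $\bar\partial\Psi_{00}$. So $C_{01}$ is the coefficient of $z^a$ in $\varphi_{01}$, and likewise $\tilde C_{10}$ is the coefficient of $\bar z^{\,b}$ in $\varphi_{10}$. By (\ref{UV}),
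\begin{equation}
C_{01}=-b\,\Lambda_a\bar\eta\,\tilde C_{00}\,,\qquad\tilde C_{10}=-a\,\Lambda_b\eta\,C_{00}\,.
\end{equation}
Inserting this and (\ref{C00}) in (\ref{phis}), we find the $\bar\eta\eta$ term of the Green function,
\begin{equation}\label{G11}
\mathcal G_{11}=\frac1{4\pi}\Big(a\,V\eta\Lambda_a\bar\eta\,V^\dagger+b\,U\bar\eta\Lambda_b\eta\,U^\dagger\Big)\,.
\end{equation}

\subsection{A trace formula}

We write $\doteq$ for equality as $\epsilon\to0$ up to a polynomial in $\nu^2$. In other words, the two sides agree after sufficiently many derivatives with respect to $\nu^2$. Each derivative lowers the order of the operators below by two, so after enough of them all traces converge. The polynomial ambiguity will drop out in section 3.2.

Since $\partial_{\nu^2}L=\xi^{-2}$,
\begin{equation}\label{dW}
\partial_{\nu^2}W_a^{(2)}\doteq-\Tr\big(\xi^{-2}\mathcal G_{11}\big)\,.
\end{equation}
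There is no further contribution localized at $\rho=0$. The diagonal of (\ref{G11}) grows only like $\rho^{-2a}$ or $\rho^{-2b}$, which is integrable. Expanding at fixed $w$ instead of fixed $z$ adds total derivatives, whose boundary terms are $O(\rho^{2a})$ or $O(\rho^{2b})$ and vanish.

To do the $z$-integral, let $k_a'$ and $\Lambda_a'$ be built from a second operator $L'$. Green's identity and (\ref{ka}) give
\begin{equation}
2\pi\int_0^\infty\rho\,d\rho\;k_a\,(L'-L)\,k_a'=-2\pi\rho\,\big(k_a\,\partial_\rho k_a'-\partial_\rho k_a\;k_a'\big)\Big|_{\rho\to0}=-4\pi a\,(\Lambda_a'-\Lambda_a)\,.
\end{equation}
This does not require $L$ and $L'$ to commute. It follows that $U^\dagger\xi^{-2}U=-4\pi a\,\partial_{\nu^2}\Lambda_a$ and $V^\dagger\xi^{-2}V=-4\pi b\,\partial_{\nu^2}\Lambda_b$. The right side of (\ref{dW}) then equals $ab\,\partial_{\nu^2}\Tr(\eta\Lambda_a\bar\eta\Lambda_b)$. Using $ab\,\Gamma(-a)\Gamma(-b)=\Gamma(a)\Gamma(b)$, we obtain
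\begin{equation}\label{trace}
W_a^{(2)}\doteq\frac14\,\Tr\big(\bar\eta\,L^{1-a}\,\eta\,L^{a}\big)\,,
\end{equation}
where the trace is over functions of $y$.

\section{Shape dependence in general dimensions}

An RT deformation does not have compact support, so it cannot simply be inserted in (\ref{trace}). We first show that its universal contribution is a boundary term which the compactly supported problem determines.

\subsection{Reduction to a boundary term}\label{secbdy}

Fix $s$ and restore the cutoff. After integrating (\ref{Theta}) over $z$, its quadratic term takes the form
\begin{equation}\label{Omega}
\Theta_a^{(2)}=\int d^dy\,d^dy_1\,d^dy_2\;\chi(\xi/\delta)\,\Omega(y;y_1,y_2)\,\bar\eta(y_1)\,\eta(y_2)\,.
\end{equation}
The distribution $\Omega$ has the following properties.

\begin{enumerate}
\item[(i)] It decays like a Gaussian in the hyperbolic distances between its arguments. This is the usual locality of the heat kernel, which is a Gaussian average of wave kernels of unit propagation speed \cite{CGT}.
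\item[(ii)] It is covariant under dilatations and under translations and reflections of $\vec x$. In particular,
\begin{equation}
\int d^dy_1\,d^dy_2\;\Omega\;\xi_1^{h_1}\xi_2^{h_2}=\omega(h_1,h_2)\,\xi^{h_1+h_2-d-2}
\end{equation}
for some function $\omega$, which is entire by (i).
\item[(iii)] It annihilates constants in either $y_1$ or $y_2$, because a translation of $z$ is an isometry that preserves $y$. Thus $\omega(0,h)=\omega(h,0)=0$.
\end{enumerate}

The kernel $\mathcal H(y_1,y_2)=\int d^dy\,\Omega$ is the second variation for compactly supported $\eta$. By (ii) it acts on powers as
\begin{equation}\label{Fdef}
\mathcal H\,\xi^h=F(h)\,\xi^{h-d-2}\,,\qquad F(h)=\omega(d+1-h,\,h)\,.
\end{equation}
In terms of the proper displacement $\eta/\xi$, the kernel $\mathcal H$ is invariant under all isometries of $\mathbf H_d$. By the mean value property, it multiplies any eigenfunction of the Laplacian by a number that depends only on the eigenvalue. This has two consequences. First, $\xi^{h-1}$ has eigenvalue $(h-1)(h-d)$, so
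\begin{equation}\label{Fsym}
F(h)=F(d+1-h)\,.
\end{equation}
Second, every solution of (\ref{jacobi}) has the same eigenvalue as a constant $\eta$. By (iii), $\mathcal H\eta=0$ for every RT deformation.

For such a deformation we may therefore replace $\chi(\xi/\delta)$ in (\ref{Omega}) by
\begin{equation}
\chi(\xi/\delta)-\chi(\xi_1/\delta)\,.
\end{equation}
By (i), the integral is now concentrated where all three points have height of order $\delta$ and are separated by coordinate distances of order $\delta$. For smooth, compactly supported boundary data $\eta_0(\vec x)$, we can use the expansion
\begin{equation}
\eta=\eta_0+\xi^2\eta_2+\cdots+\xi^{d+1}\big(\eta_{d+1}+\tilde\eta\log\xi\big)+\cdots\,.
\end{equation}
Here $\eta_{2j}\propto(\partial_{\vec x}^2)^j\eta_0$ for $2j<d+1$, the coefficient $\eta_{d+1}$ is nonlocal in $\eta_0$, and $\tilde\eta$ is present only for odd $d$.

Taylor expand in $\vec x_1-\vec x$ and $\vec x_2-\vec x$. By (ii), terms containing only the local coefficients $\eta_{2j}$ scale as $\delta^{2k-d-1}$ with integer $k$. They are never constant for even $d$ and never logarithmic, so they are not universal. The only other terms that survive as $\delta\to0$ pair $\eta_0$ with the $\xi^{d+1}$ term. At fixed ratios $\xi_1/\xi$ and $\xi_2/\xi$, they involve
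\begin{equation}
\int_0^\infty\frac{d\xi}{\xi}\,\big[\chi(\xi/\delta)-\chi(\xi_1/\delta)\big]=-\log\frac{\xi_1}{\xi}\,.
\end{equation}
For even $d$ this gives
\begin{equation}
\Theta^{(2)}_{a,\univ}=-\partial_1\omega(0,d+1)\int d^{d-1}x\;\bar\eta_0\,\eta_{d+1}-\partial_1\omega(d+1,0)\int d^{d-1}x\;\bar\eta_{d+1}\,\eta_0\,,
\end{equation}
where $\partial_1=\partial/\partial h_1$. The second term vanishes by (iii). By (iii), (\ref{Fdef}) and (\ref{Fsym}), the coefficient of the first is $F'(d+1)=-F'(0)$. For odd $d$ the same holds with $\eta_{d+1}$ replaced by $\tilde\eta\log\delta$.

The area (\ref{area}) also has properties (i)--(iii), with $F(h)=\frac12h(d+1-h)$. Taking the ratio, we conclude that for every $s$
\begin{equation}\label{ratio}
\Theta^{(2)}_{a,\univ}(s)=\theta_a(s)\,A^{(2)}_\univ\,,\qquad\theta_a(s)=\frac{2F'(0)}{d+1}\,.
\end{equation}

It remains to pass from the plane to the sphere. An inversion about a boundary point $X_0$ replaces $\xi$ in the cutoff by $\xi/|X-X_0|^2$, where $X=(z,y)$. The difference between the two cutoffs lies in a layer near the boundary and can be expanded as above. The factor $|X-X_0|^2$ is even in $\xi$, and terms that are odd under reflection of $\vec x$ or of $(z,\eta)$ integrate to zero. So the local terms again scale as $\delta^{2k-d-1}$. The term pairing $\eta_0$ with $\xi^{d+1}$ is now proportional to $\omega(0,d+1)$ or $\omega(d+1,0)$, both of which vanish. The universal part is thus unchanged. This proves (\ref{ratio}) for deformations of a sphere that vanish near some point. The general case follows from bilinearity and a partition of unity. Inserting (\ref{ratio}) in (\ref{replica}) establishes the form (\ref{main}).

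\subsection{The coefficient}

Let a hat denote the transform $\int ds\,s^{-1}e^{-\nu^2s}$. We take $\nu$ large, so that $\hat{\mathcal H}$ decays fast enough to act on $\xi^h$. This is enough to determine $\theta_a(s)$. By (\ref{trace}),
\begin{equation}
(\hat{\mathcal H}\eta)(y)\doteq\tfrac14\big(L^b\,\eta\,L^a\big)(y,y)\,.
\end{equation}
For positive numbers $P$ and $Q$ one has
\begin{equation}\label{PQ}
P^bQ^a=bP+aQ-(P-Q)^2\int_0^1\frac{\varrho_a(\lambda)\,d\lambda}{\lambda P+(1-\lambda)Q}\,,\qquad
\varrho_a(\lambda)=\frac{\sin\pi a}{\pi}\,\lambda^a(1-\lambda)^b\,.
\end{equation}
This is Cauchy's formula for $(P+M)^b(Q+M)^a$ as a function of $M$, whose cut runs from $-P$ to $-Q$. We apply it with $P$ and $Q$ acting as left and right multiplication by $L$. The first two terms are linear in $\nu^2$ and can be dropped, so
\begin{equation}\label{Hhat}
(\hat{\mathcal H}\eta)(y)\doteq-\frac14\int_0^1d\lambda\,\varrho_a\int_0^\infty d\sigma\,\Big(e^{-\lambda\sigma L}\,[L,[L,\eta]]\,e^{-(1-\lambda)\sigma L}\Big)(y,y)\,.
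\end{equation}

Since $F(0)=0$, the choice $\eta=\log\xi$ gives $\hat F'(0)\,\xi^{-d-2}$. The $\vec x$ directions then contribute a factor $(4\pi\sigma)^{(1-d)/2}$, and $L$ reduces to $L_1=-\partial_\xi^2+(\nu^2-\frac14)/\xi^2$. The small $\sigma$ expansion has coefficients polynomial in $\nu^2$, so we may define the $\sigma$ integral by continuing $d$ in this factor. The remaining kernel is $\sigma^{-5/2}$ times a function of $\xi/\sqrt\sigma$. Changing variables from $\sigma$ to this ratio, we get
\begin{equation}
\hat F'(0)\doteq-\frac12(4\pi)^{\frac{1-d}2}\int_0^1d\lambda\,\varrho_a(\lambda)\,I(\lambda)\,,
\end{equation}
\begin{equation}\label{Idef}
I(\lambda)=\Tr\Big(\xi^{d+1}\,e^{-\lambda L_1}\,[L_1,[L_1,\log\xi]]\,e^{-(1-\lambda)L_1}\Big)\,.
\end{equation}
This one-dimensional trace is evaluated in Appendix A. The result is
\begin{equation}\label{Ires}
\int_0^1d\lambda\,\varrho_a\,I=-\frac{2^{d+1}}{\Gamma(-\frac{d+1}2)}\int_0^\infty dt\,\frac{e^{-\nu t}\,\phi_a(t)}{(2\sinh\frac t2)^{d+3}}\,,\qquad
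\phi_a(t)=b\cosh at+a\cosh bt-1\,.
\end{equation}
Using $(d+1)\Gamma(-\frac{d+1}{2})=-2\Gamma(\frac{1-d}2)$ in (\ref{ratio}), we find
\begin{equation}\label{thetahat}
\hat\theta_a\doteq-c_d\int_0^\infty dt\,\frac{e^{-\nu t}\,\phi_a(t)}{(2\sinh\frac t2)^{d+3}}\,.
\end{equation}
A function on $s>0$ is determined by any derivative of its Laplace transform. The polynomial ambiguity therefore does not affect $\theta_a(s)$. Since $e^{-\nu t}$ is the transform of $t\,e^{-t^2/4s}/\sqrt{4\pi s}$, we obtain the exact expression
\begin{equation}\label{theta}
\theta_a(s)=-\frac{c_d}{\sqrt{4\pi s}}\int_0^\infty dt\,\frac{t\,e^{-t^2/4s}\,\phi_a(t)}{(2\sinh\frac t2)^{d+3}}\,.
\end{equation}
The integral is defined by continuation in $d$. Its poles lie at odd $d$ and are cancelled by the zeros of $c_d$, so $\theta_a(s)$ is finite in every dimension.

At small $s$, (\ref{theta}) has an expansion in the powers $s^{j-d/2}$. The first term is $-\frac12a(1-a)(4\pi s)^{-d/2}$, the familiar area law. Comparing the two regulators term by term gives the usual dictionary. For odd $d$, the integral (\ref{replica}) equals its dimensionally regulated value, the right side of (\ref{thetahat}), plus power divergences. For even $d$, the pole is replaced by a logarithm,
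\begin{equation}\label{pole}
\Gamma\big(-\tfrac d2\big)\;\longrightarrow\;\frac{2(-1)^{d/2}}{(d/2)!}\,\log\frac1\epsilon\,,
\end{equation}
and the finite parts agree up to a polynomial in $\nu^2$ of degree $d/2$.

\subsection{Sum over replicas}

The sum over monodromies is a Fej\'er kernel:
\begin{equation}\label{fejer}
\sum_{k=1}^{n-1}\phi_{k/n}(t)=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e^{kt/n}-n=\frac{\sinh^2\frac t2}{n\sinh^2\frac t{2n}}-n\,.
\end{equation}
Together with (\ref{replica}) and (\ref{thetahat}), this proves (\ref{kappan}). The last expression supplies the continuation to real $n>0$.

For integer $n$, the Beta integral
\begin{equation}\label{beta}
\int_0^\infty dt\,\frac{e^{-\nu t}}{(2\sinh\frac t2)^p}=\Gamma(1-p)\,\frac{\Gamma(\nu+\frac p2)}{\Gamma(\nu+1-\frac p2)}
\end{equation}
turns (\ref{kappan}) into a finite sum,
\begin{equation}
\kappa_n=\frac{(D+1)\,\mathcal N_D}{2(n-1)}\Big[\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)f\Big(\nu+\frac kn\Big)-n\,f(\nu)\Big]\,.
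\end{equation}
As $n\to1$, (\ref{fejer}) behaves as $(n-1)(t\coth\frac t2-2)$. Let $g=(2\sinh\frac t2)^{-D-1}$, so that $g\coth\frac t2=-2g'/(D+1)$. An integration by parts gives
\begin{equation}
\kappa_1=\frac{c_d}{D+1}\,(\nu\partial_\nu-D)\int_0^\infty dt\,e^{-\nu t}g(t)\,,
\end{equation}
and (\ref{beta}) reduces this to (\ref{kappa1}).

The result has a simple relation to the undeformed problem. In Appendix B we rewrite the hemisphere entropy of \cite{Sugishita} as
\begin{equation}\label{alpha}
(1-n)\,\alpha_n=\frac{c_d}4\int_0^\infty\frac{dt}t\,e^{-\nu t}\,\frac{\coth\frac t{2n}-n\coth\frac t2}{(2\sinh\frac t2)^{d+1}}\,.
\end{equation}
Differentiate with respect to $n$, subtract the value at $n=1$ and compare with (\ref{kappan}). This yields
\begin{equation}\label{relation}
\kappa_n=\frac n{n-1}\Big[\alpha_1-\alpha_n-(n-1)\,\partial_n\alpha_n\Big]\,,\qquad
\kappa_1=-2\,\partial_n\alpha_n\big|_{n=1}\,.
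\end{equation}
In particular, $\kappa_1$ is the variance of the bulk modular Hamiltonian per unit area of the hemisphere.

In a conformal field theory, the analogue of (\ref{relation}) is the proportionality between the displacement norm and the weight of the twist operator discussed in \cite{LP,BMMS}. That relation fails for $n\neq1$ in theories dual to classical Einstein gravity \cite{Dong}. We see that it is exact for a free scalar of any mass in AdS.

\section{Application to diverse dimensions}

For integer $D$, $f(\nu)=\prod_{j=0}^{D-1}\big(\nu+\frac{D-1}2-j\big)$ is a polynomial. For even $D$, expanding (\ref{kappa1}) about the pole and using (\ref{pole}) gives
\begin{equation}\label{even}
\kappa_1=\frac{2(-1)^{d/2}}{(d/2)!\,(4\pi)^{d/2}D(D^2-1)}\Big\{(\nu f'-Df)\Big[\log\frac1\epsilon-\psi\big(\nu+\tfrac12\big)\Big]+f\Big[1-\nu\,\psi'\big(\nu+\tfrac12\big)\Big]\Big\}+\cdots\,.
\end{equation}
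Here $\psi$ is the digamma function. The dots stand for power divergences and a scheme dependent polynomial in $\nu^2$ of degree $d/2$. The terms with $\psi$ and $\psi'$ cannot be obtained from finitely many heat kernel coefficients.

We write $\kappa_n^{\log}$ for the coefficient of $\log(1/\epsilon)$. For a massless field $f=0$ and $f'=(D-1)!$, so in every even dimension
\begin{equation}\label{massless}
\kappa_1^{\log}\Big|_{m=0}=\frac{(-1)^{d/2}\,(D-1)!}{(4\pi)^{d/2}\,(d/2)!\;D(D+1)}=-\frac3{40\pi}\,,\ \ \frac5{56\pi^2}\,,\ \ -\frac{35}{192\pi^3}\,,\ \dots
\end{equation}
for $D=4,6,8,\dots$.

\subsection{Four dimensions}

The expansion of (\ref{fejer}) begins with $\frac{n^2-1}{12n}t^2+\frac{(n^2-1)(2n^2-3)}{720n^3}t^4$. This gives
\begin{equation}
\kappa_n^{\log}=-\frac{n+1}{48\pi n}\Big(\nu^2-\frac7{20}-\frac1{10n^2}\Big)\,.
\end{equation}
At $n=1$ and $\nu=3/2$ we recover the ratio $-3/(40\pi)$ of \cite{Fan}, which was obtained there from the coefficient $a_2$.

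The conformal mass $\nu=1/2$ tests the dependence on $n$. For a conformal theory, the shape dependent part of the logarithmic coefficient is $-\frac{f_b(n)}{2\pi}\int_\Sigma|K|^2$, where $|K|^2$ is the square of the extrinsic curvature. On our minimal surfaces $\int_\Sigma|K|^2=-2A^{(2)}_\univ$ at this order \cite{AlMa}. Our formula therefore gives
\begin{equation}
f_b(n)=\pi\kappa_n^{\log}=\frac{(n+1)(n^2+1)}{480\,n^3}\,,
\end{equation}
which is the known value for a free scalar \cite{LMS,BMMS}.

\subsection{Six dimensions}

Equation (\ref{even}) gives
\begin{equation}
\kappa_1^{\log}=\frac{560\nu^4-2072\nu^2+675}{107520\,\pi^2}
\end{equation}
for every deformation. This contradicts the conclusion of \cite{Fan}, and the disagreement can be settled without our method.

That conclusion rests on the term $\int_\Sigma|\mathcal DK|^2$, where $\mathcal D$ is the covariant derivative on $\Sigma$. For a deformation by a harmonic $Y_{\ell,m_1,m_2}$ on $\mathbf S_3$, its universal part was written as $q_{\ell,m_1,m_2}A^{(2)}_\univ$. The values reported are $q_{\ell,m_1,0}=-24$ and, for example, $q_{2,2,1}\simeq-11.17$. However, harmonics with the same $\ell$ form an irreducible representation of $SO(4)$, so an invariant quadratic form cannot distinguish them.

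The correct value follows from Simons' identity \cite{Simons}. For a minimal surface in hyperbolic space it reads $\mathcal D^2K=-d\,K+O(K^3)$, and hence
\begin{equation}
|\mathcal DK|^2=d\,|K|^2+\tfrac12\mathcal D^2|K|^2+O(K^4)\,.
\end{equation}
Near the boundary, $|K|^2$ contains only even powers of $\xi$ below order $\xi^{d+1}$. For even $d$ the total derivative then has no constant term. In $d=4$ the universal part of $\int_\Sigma|K|^2$ is $-6A^{(2)}_\univ$ \cite{Fan,CGKTW}. Thus $q=-24$ for all harmonics, and the apparent obstruction disappears.

Our numerical coefficients also differ from those of the six-dimensional density in \cite{Fan}, already for the undeformed hemisphere. For a massless field, (\ref{alpha}) gives $\alpha_1^{\log}=1139/(10080\pi^2)$. Multiplied by the volume $8\pi^2/3$ of $\mathbf S_4$, this is $1139/3780$. That is the standard constant term in the scalar heat trace on $\mathbf S_6$, as continuation to positive curvature requires.

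\subsection{Odd dimensions}

For odd $D$ the coefficient is finite and polynomial in $\nu$. The first cases are
\begin{align}
D=3:&\qquad\kappa_n=-\frac{(n+1)\,\nu}{24\,n}\,,\\
D=5:&\qquad\kappa_n=\frac{(n+1)\,\nu}{1440\pi n}\Big(10\nu^2-13-\frac3{n^2}\Big)\,,\\
D=7:&\qquad\kappa_1=-\frac{7\nu^5-49\nu^3+54\nu}{5040\pi^2}\,.
\end{align}
In $D=3$ all RT surfaces are related by isometries, so $\kappa_n$ must equal $\alpha_n$. The first line indeed agrees with eq.~(3.15) of \cite{Sugishita}. In higher dimensions the two coefficients differ. For example, $\kappa_1-\alpha_1=-\nu/(180\pi)$ in $D=5$.

\subsection{The one-loop central charge}

The finite part can be tested in all dimensions by including backreaction. According to \cite{FLM}, the one-loop boundary entropy is the bulk entropy plus the shift of $A/4G_N$, up to counterterms. For a minimally coupled scalar in dimensional regularization,
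\begin{equation}
\langle T_{\mu\nu}\rangle=-\frac{m^2\langle\Phi^2\rangle}{D}\,g_{\mu\nu}\,,\qquad m^2\langle\Phi^2\rangle=\frac{\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\,f(\nu)\,.
\end{equation}
This source only changes the AdS radius \cite{MST,Sugishita}. It shifts $\ell_{AdS}^d/4G_N$ by
\begin{equation}
\frac{2\pi\,m^2\langle\Phi^2\rangle}{D(D-1)}=\frac{D+1}2\,\mathcal N_D\,f(\nu)\,.
\end{equation}
The total coefficient of $A^{(2)}_\univ$ is proportional to $C_T$ \cite{FLP}, and the constant is fixed by Einstein gravity. With $\gamma=(D-1)/2$, we find
\begin{equation}\label{CT}
\delta C_T(\nu)=\frac{D\,\Gamma(D)}{2(D-2)\,\pi^{\gamma+1}\,\Gamma(\gamma)}\;\mathcal N_D\,(\nu\partial_\nu-\gamma)f(\nu)\,.
\end{equation}

The alternative boundary condition for the scalar is reached by continuing $\nu\to-\nu$. Counterterms cancel in the difference. Let $C_{T,S}=\frac{D-1}{D-2}\,\Gamma(\gamma)^2/(4\pi^{2\gamma})$ be the central charge of a free boundary scalar. The reflection and duplication formulas for the Gamma function give
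\begin{equation}\label{dCT}
\frac{\delta C_T(-\nu)-\delta C_T(\nu)}{C_{T,S}}=-\frac1\pi\,(\nu\partial_\nu-\gamma)\left[\sin\pi\nu\;\frac{\Gamma(\gamma+1+\nu)\,\Gamma(\gamma+1-\nu)}{\Gamma(\gamma+2)\,\Gamma(\gamma)}\right].
\end{equation}
At integer $\nu=k$, the ratio of the two bulk partition functions is that of a boundary scalar whose kinetic operator is the $k$-th conformal power of the Laplacian (see \cite{BD}). So (\ref{dCT}) should reproduce the central charge of that theory. It equals
\begin{equation}
k\,\frac{(\gamma+2)_{k-1}}{(1-\gamma)_{k-1}}\,,
\end{equation}
where $(x)_j$ is the Pochhammer symbol and $k\leq\gamma$ if $D$ is odd. For $k=1$ this is $1$ in every dimension, as required. For general $k$ it is eq.~(2.13) of Osborn and Stergiou \cite{OS}, which they computed for $k=2,3$ and conjectured for the rest.

For $D=5$ and $D=7$, (\ref{dCT}) becomes
\begin{equation}
\tfrac16\big(4\nu+5\nu^3-3\nu^5\big)\qquad\text{and}\qquad\tfrac1{12}\big(\nu^7-7\nu^5+18\nu\big)\,.
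\end{equation}
These are the anomaly polynomials $c$ and $c_3$ of \cite{BD}, divided by their free scalar values. None of these results entered our derivation of $\kappa_n$.

\section{Conclusions}

We have obtained the complete universal second-order shape dependence of the bulk R\'enyi entropy of a free scalar near a hemisphere. It is proportional to that of the RT area in every dimension and for every mass, with the coefficient (\ref{kappan}). The proportionality holds for the heat trace at each proper time, so it applies to the finite part as well as to each divergence. The four-dimensional relation of \cite{Fan} is the residue of one pole of this formula, and the reported failure in six dimensions does not occur. The coefficient is fixed by the entropies of the undeformed hemisphere through (\ref{relation}).

The argument of section \ref{secbdy} uses only covariance and the locality of the heat kernel, but the value of $\kappa_n$ is specific to the scalar. It would be interesting to know whether (\ref{relation}) holds for fields with spin, and whether its $n=1$ case survives interactions. We make no claim beyond second order in the deformation. Finally, for $n\neq1$ our $S_n$ is the entropy of the bulk field in pure AdS. The one-loop correction to the boundary R\'enyi entropy requires the backreacted replica geometry and is not computed here.

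\appendix

\section{Derivation of (\ref{Ires})}

The eigenfunctions of $L_1$ are $\sqrt\xi\,J_\nu(p\xi)$, with eigenvalue $p^2$ and measure $p\,dp$. For $q<p$ and $u=q^2/p^2$, the Weber--Schafheitlin integral \cite[eq.~10.22.56]{DLMF} gives
\begin{equation}\label{WS}
\langle p|\xi^{2\beta-2}|q\rangle=\frac{2^{2\beta-1}\,\Gamma(\nu+\beta)}{\Gamma(1-\beta)\,\Gamma(\nu+1)}\;\frac{u^{\nu/2}}{p^{2\beta}}\;{}_2F_1(\nu+\beta,\beta;\nu+1;u)\,.
\end{equation}
We use it twice. At $\beta=1$ the hypergeometric function is $1/(1-u)$, so differentiating with respect to $\beta$ gives $\langle p|\log\xi|q\rangle=-u^{\nu/2}/(p^2-q^2)$. Therefore
\begin{equation}
\langle p|\,[L_1,[L_1,\log\xi]]\,|q\rangle=-(p^2-q^2)\,u^{\nu/2}\,,\qquad q<p\,.
\end{equation}
This matrix element is symmetric in $p$ and $q$. The delta function in $\langle p|\log\xi|q\rangle$ at $p=q$ is removed by the factor $(p^2-q^2)^2$.

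Next set $\beta=(d+3)/2$. We take $d<-2$ and $\nu$ large, so that all the integrals below converge absolutely, and continue in $d$ at the end. Euler's integral for (\ref{WS}) is
\begin{equation}
\langle p|\xi^{d+1}|q\rangle=\frac{2^{2\beta-1}}{\Gamma(1-\beta)^2}\,\frac{u^{\nu/2}}{p^{2\beta}}\int_0^1dv\;v^{\nu+\beta-1}(1-v)^{-\beta}(1-uv)^{-\beta}\,.
\end{equation}
The trace (\ref{Idef}) splits as $I(\lambda)=I_>(\lambda)+I_>(1-\lambda)$, where $I_>$ comes from the region $q<p$. Put $c(u)=\lambda+(1-\lambda)u$. The measure is $p\,dp\,q\,dq=\frac14p^2\,d(p^2)\,du$, and the heat kernels contribute $e^{-p^2c(u)}$. Integrating over $p^2$,
\begin{equation}
I_>=-\frac{2^d\,\Gamma(3-\beta)}{\Gamma(1-\beta)^2}\int_0^1du\int_0^1dv\;(1-u)\,c(u)^{\beta-3}\,(uv)^\nu\,v^{\beta-1}(1-v)^{-\beta}(1-uv)^{-\beta}\,.
\end{equation}
Change variables from $v$ to $r=uv$. Then $v^{\beta-1}(1-v)^{-\beta}dv=r^{\beta-1}(u-r)^{-\beta}dr$. Since $c(1)=1$, the $u$ integral is a standard Feynman parameter integral,
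\begin{equation}
\int_r^1du\,\frac{(u-r)^{-\beta}\,(1-u)}{c(u)^{3-\beta}}=\frac{\Gamma(1-\beta)}{\Gamma(3-\beta)}\,\frac{(1-r)^{2-\beta}}{c(r)^2}\,.
\end{equation}
With $r=e^{-t}$ we obtain
\begin{align}
I_>&=-\frac{2^d}{\Gamma(1-\beta)}\int_0^1dr\,\frac{r^{\nu+\beta-1}(1-r)^{2-2\beta}}{c(r)^2}\nonumber\\
&=-\frac{2^d}{\Gamma(-\frac{d+1}2)}\int_0^\infty\frac{dt\;e^{-\nu t}}{(2\sinh\frac t2)^{d+1}\,\big(\lambda e^{t/2}+(1-\lambda)e^{-t/2}\big)^2}\,.
\end{align}

Finally, applying $\partial_P+\partial_Q$ to (\ref{PQ}) gives
\begin{equation}
(P-Q)^2\int_0^1\frac{\varrho_a(\lambda)\,d\lambda}{\big(\lambda P+(1-\lambda)Q\big)^2}=b\,(Q/P)^a+a\,(P/Q)^b-1\,.
\end{equation}
The two terms of $I(\lambda)$ correspond to $P=1/Q=e^{\pm t/2}$. The right sides add up to $2\phi_a(t)$, which proves (\ref{Ires}).

\section{The undeformed hemisphere}

We put the result of \cite{Sugishita} in the form (\ref{alpha}). Integrals of this type appear for smooth AdS in \cite{Sun}. The replica geometry is
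\begin{equation}
ds^2=dr^2+\sinh^2r\,d\tau^2+\cosh^2r\,ds^2_{\mathbf H_d}\,,\qquad\tau\sim\tau+2\pi n\,.
\end{equation}
Expand the field in the modes $e^{il\tau}u_{lj}(r)$, with $l\in\mathbb Z/n$, $j=0,1,\dots$ and
\begin{equation}
u_{lj}\propto(\tanh r)^{|l|}\,(\cosh r)^{-\nu-\frac{d+1}2}\,P_j^{(|l|,\nu)}\big(1-2\tanh^2r\big)\,,
\end{equation}
where $P_j^{(|l|,\nu)}$ is a Jacobi polynomial. We normalize $u_{lj}$ with the weight $\sinh r\cosh^{d-2}r$. Each mode is a scalar on $\mathbf H_d$ with squared mass $\mu^2-\frac14(d-1)^2$, where $\mu=\nu+1+|l|+2j$. First order perturbation theory in $m^2$ shows that
\begin{equation}
\int_0^\infty dr\,\sinh r\cosh^dr\;u_{lj}^2=\frac{\partial\mu^2}{\partial\nu^2}=\frac\mu\nu\,.
\end{equation}
It follows that
\begin{equation}\label{KK}
\partial_\nu\log Z_n=-\nu\int d^DX\sqrt g\,\langle\Phi^2\rangle=-A^{(0)}\sum_{l,j}\mu\,G_d(\mu)\,,
\end{equation}
where $G_d$ is the propagator on $\mathbf H_d$ at coincident points. By (\ref{beta}) and an integration by parts,
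\begin{equation}
\mu\,G_d(\mu)=\frac{\Gamma(1-\frac d2)}{(4\pi)^{d/2}}\,\frac{\mu\,\Gamma(\mu+\frac{d-1}2)}{\Gamma(\mu-\frac{d-3}2)}=\frac{c_d}4\int_0^\infty dt\,\frac{e^{-\mu t}\coth\frac t2}{(2\sinh\frac t2)^{d-1}}\,.
\end{equation}
For $d<-2$ and large $\nu$, the sum in (\ref{KK}) converges absolutely, and $\sum_{l,j}e^{-\mu t}=e^{-\nu t}\coth\frac t{2n}/(2\sinh t)$. Integrating from $\nu=\infty$ gives
\begin{equation}
\log Z_n=\frac{c_d}4\,A^{(0)}\int_0^\infty\frac{dt}t\,\frac{e^{-\nu t}\coth\frac t{2n}}{(2\sinh\frac t2)^{d+1}}\,.
\end{equation}
Forming $\log Z_n-n\log Z_1$ yields (\ref{alpha}).

\end{document}
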